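# A convergent time-local master equation for a dilute gas with initial correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact homogeneous nonlinear equation, local in time, is derived for the one-particle distribution function of a gas of hard spheres with initial correlations. The correlations may have any range and enter only the coefficients of the equation. For a cloud in vacuum whose size is a sufficiently small but fixed fraction of the mean free path, the density expansion of the collision integral is proved to converge geometrically. So are the expansions that express all many-particle distribution functions through the current one-particle function. The convergence is uniform over all times and over the sphere diameter $\varepsilon$, and it allows of order $\varepsilon^{-2}$ particles. Earlier convergence results for such equations required a mean particle number below one. The equation has a unique small solution, and every truncation comes with an error bound valid for all times. A version for a gas of arbitrary extent with bounded initial velocities holds up to a fixed fraction of the relaxation time. The connection with the Boltzmann equation is discussed.

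## 1. Introduction

A central aim of kinetic theory is to replace the BBGKY chain for the distribution functions $F_s(t)$ by one closed equation for $F_1(t)$. Bogoliubov [3] assumed that, after the initial correlations have weakened,

$$F_s(t)=\mathcal F_s\big[F_1(t)\big],\tag{1}$$

and sought the functionals as series in the density. Green and Cohen [4] obtained such series by expanding $F_s(t)$ in powers of $F_1(t_0)$ and then eliminating $F_1(t_0)$ in favour of $F_1(t)$. This elimination is formal. For an infinite gas in the limit $t-t_0\to\infty$, even the individual coefficients diverge from some order on [5].

The projection operator method [6] gives an equation with memory and with a source containing the initial correlations. Los [1] extended the method to nonlinear equations and moved the source into the kernel. The resulting homogeneous equation is meant to hold at all times without Bogoliubov's weakening principle. Its kernel, however, contains an inverse operator whose existence is not proved. For the dilute gas the kernel is evaluated to first order in the density, with no estimate of the remainder. The recent linear equation of [2] is also evaluated to first order.

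The closest rigorous results are the generalized kinetic equations of Gerasimenko and coauthors [7–9], which carry out the elimination in $L^1$ and can include initial correlations. For hard spheres, Gapyak and Gerasimenko [8] prove convergence of the collision integral when $\|F_1\|_{L^1}<e^{-8}$. In their normalization this norm is the mean number of particles. The tracer equation in [9] needs a condition of the same kind on the environment.

The theorems of Lanford [10], Illner and Pulvirenti [11], and Deng, Hani and Ma [12] do treat of order $\varepsilon^{-2}$ spheres of diameter $\varepsilon$. They give the Boltzmann equation in the limit $\varepsilon\to0$ for asymptotically uncorrelated data. They do not give an exact closed equation at positive $\varepsilon$.

In this paper we prove a time-dependent form of (1), with convergent expansions, for a correlated cloud of up to $c\,\varepsilon^{-2}$ spheres and for all times. The elimination procedure is that of [4, 8]. The new ingredient is a bound on the sum over collision histories that returns exactly the weight with which it starts. The usual bounds lose part of a Gaussian weight at each application, whereas the elimination needs arbitrarily many applications.

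Section 2 recalls the unclosed equation. The bound is proved in Sec. 3, and the closed equation is obtained in Sec. 4. Section 5 treats the lowest orders, the Boltzmann limit and the extended gas. The results are summarized in Sec. 6.

## 2. Inhomogeneous equation for the one-particle distribution function

Consider a finite, possibly random, number of hard spheres of diameter $\varepsilon\le1$ in $\mathbb R^3$, with an absolutely continuous distribution. Write the $s$-particle correlation function as $\mu^sF_s$, where $\mu$ is the mean number of particles, and put

$$\alpha=\mu\varepsilon^2 .$$

For a cloud of unit size, $\alpha$ is of the order of the inverse mean free path. It is the density parameter of all expansions below.

We choose the origin of time so that $t_0=1$. A particle with position $x$ and velocity $v$ at time $t$ is given the label

$$\zeta=(u,v),\qquad u=x-tv,\tag{2}$$

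which is constant in free flight. Let $f_s(t)$ be $F_s(t)$ written in these variables, and let $f=f_1$. Then $\partial_tf$ stands for $(\partial_t+v\cdot\nabla_x)F_1$.

The initial state is written as

$$f_s(t_0)=g_s(\zeta_1,\dots,\zeta_s)\prod_{i=1}^sf_0(\zeta_i),\qquad g_1=1,\qquad 0\le g_s\le A^{s-1},\tag{3}$$

with a constant $A\ge1$. The factors $g_s$ contain all the initial correlations, including the hard-core exclusion. They need not be continuous, close to one, or of short range. Dilute grand canonical states with a bounded activity profile satisfy (3).

The solution of the BBGKY chain is a sum over collision histories. Start from $s$ particles, called roots, with labels $\zeta_1,\dots,\zeta_s$ at time $t$, and run the dynamics backwards. At times $t>t_1>\dots>t_n>t_0$, add particles. The $k$th is placed at $x_{j_k}+\varepsilon\omega_k$ with velocity $w_k$, where $\omega_k\in S^2$ and $j_k$ is one of the particles already present. It then takes part in the backward dynamics, colliding at once if $\omega_k\cdot(w_k-v_{j_k})>0$.

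All recollisions are kept. A history is discarded if it produces an overlap or a singular motion (a multiple collision, a grazing collision, or infinitely many collisions). Let $\zeta_i^0$ be the labels reached at time $t_0$. For Borel functions $h_i$ define

$$T_{s,n}(t)[h_1,\dots,h_{s+n}]=\sum_{j_1,\dots,j_n}\int\prod_{k=1}^n\big[\omega_k\cdot(w_k-v_{j_k})\,dt_k\,d\omega_k\,dw_k\big]\;g_{s+n}(\zeta^0)\prod_{i=1}^{s+n}h_i(\zeta_i^0).\tag{4}$$

Here $v_{j_k}$ is the velocity before the $k$th addition. For every $t$, almost everywhere,

$$f_s(t)=\sum_{n\ge0}\alpha^nT_{s,n}(t)[f_0,\dots,f_0].\tag{5}$$

For a fixed number of spheres in a box, with a symmetric density bounded by a multiple of a Maxwellian, this representation is Theorem 1 of [13]; see also [14]. To pass to our setting, restrict the initial measure to bounded particle numbers, positions and velocities. In a large enough box no contributing history reaches a wall before time $t$. Now remove the restriction. The left side converges monotonically, and the right side converges by domination, using (14) or (34) below. From now on $f_s$ denotes the version defined everywhere by (5).

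Put $T_n=T_{1,n}$, so that $T_0$ is the identity. A single root moves freely until the first addition. Hence, for $n\ge1$, we have $T_n(t)=\int_{t_0}^tK_n(t_1)\,dt_1$, where $K_n(t_1)$ is (4) without the integration over $t_1$. Thus

$$\partial_tf(t)=\sum_{n\ge1}\alpha^nK_n(t)[f_0,\dots,f_0].\tag{6}$$

All evolution equations are understood in integrated form. Equation (6) is exact, but its right side is a source determined by the initial state. To close it, we must recover $f_0$ from $f(t)$.

## 3. Dilute cloud of hard spheres

We use the norm

$$\|h\|=\sup_\zeta\frac{|h(\zeta)|}{m(\zeta)},\qquad m(\zeta)=e^{-|\zeta|^2-\psi(|\zeta|^2)},\qquad\psi(H)=H\varphi(H),\qquad\varphi(H)=\frac1{\log(e+H)}.\tag{7}$$

The function $\varphi$ decreases, $\psi$ increases, and $e^{-2|\zeta|^2}\le m\le e^{-|\zeta|^2}$. Any initial distribution with a Gaussian bound in $x$ and $v$ therefore has finite norm in a suitable unit of length. The correction $\psi$ penalizes the sharing of energy between particles, in the spirit of Povzner's inequality [15].

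Let $|K_n|$ and $|T_{s,n}|$ denote the integrals with the integrand replaced by its modulus. The letters $C,c$ denote positive absolute constants. We shall prove that

$$\int_{t_0}^\infty|K_n|(t)[m,\dots,m](\zeta)\,dt\le\Gamma^n\,m(\zeta),\qquad\Gamma=CA,\quad n\ge1.\tag{8}$$

**Monotone quantities.** Introduce $\tau=1/t\in[0,1]$ and $q=x/t=v+\tau u$. A history runs forward in $\tau$, and between collisions $dq/d\tau=u$. Note that $|q|\le\sqrt2\,|\zeta|$.

It is convenient to regard each added particle as existing before its addition, in free flight and without interaction. Its label during this period is denoted by $\eta_k$.

At a collision, traversed in the direction of increasing $\tau$, we have $\Delta v_i=-\Delta v_j=-b(x_i-x_j)$ with $b\ge0$. Consequently

$$\Delta u_i=-\Delta u_j=t^2b\,(q_i-q_j),\qquad\Delta\sum_i|u_i+\sigma v_i|^2=2(t-\sigma)\,b\,\varepsilon^2\quad(\sigma\in\mathbb R).\tag{9}$$

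For any group of particles that does not collide with the rest during the interval considered, this has three consequences.

(a) The sum $\sum|v_i|^2$ is constant and $\sum|u_i|^2$ is nondecreasing. This is the virial monotonicity used in [11, 16].

(b) For $\tau\ge\tau_1=1/t_1$, the sum $\sum|v_i+\tau_1u_i|^2$ is nonincreasing. This follows by taking $\sigma=t_1$.

(c) With $\langle q\rangle=(1+|q|^2)^{1/2}$,

$$\int_{\tau'}^{\tau''}\sum_i\frac{|u_i|^2}{\langle q_i\rangle^3}\,d\tau\le\sum_i\big(|u_i(\tau')|+|u_i(\tau'')|\big).\tag{10}$$

For (c), use Morawetz's multiplier [17] and consider $\sum u_i\cdot q_i/\langle q_i\rangle$. In free flight its derivative is at least the integrand of (10). Its jumps are nonnegative, by (9) and the convexity of $\langle q\rangle$.

Put $N=s+n$ and $W=\sum_k|\eta_k|^2$. By (a),

$$E:=\sum_{i=1}^N|\zeta_i^0|^2=\sum_{i=1}^s|\zeta_i|^2+W+Y,\tag{11}$$

where $Y\ge0$ is the total increase of $\sum|u_i|^2$.

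**Counting histories.** For fixed roots define the positive measure on histories

$$d\nu_n=\sum_{j_1,\dots,j_n}\prod_k|w_k-v_{j_k}|\,e^{-|\eta_k|^2/2}\,dt_k\,d\omega_k\,dw_k .$$

Suppose a particle with label $\eta=(u',w)$ is added next to one with coordinates $(q,u)$. Then $w=q'-\tau u'$, where $q'=q+\varepsilon\tau\omega$. Therefore

$$dw=\tau^3du',\qquad|w-v|\le1+|u|+|u'|,\qquad|\eta|^2\ge\tfrac12|u'|^2+\tfrac14|q'|^2 .$$

Since $|dt|=d\tau/\tau^2$, the total weight of additions per unit $\tau$ is at most $C_0R(\tau)$, where $C_0$ is absolute and

$$R(\tau)=\sum_{i\ \mathrm{present}}(1+|u_i|)\langle q_i\rangle^{-3}.\tag{12}$$

Let $\lambda(\tau)\ge0$ be bounded and depend only on the history before $\tau$. Then

$$\int\prod_{k=1}^n\lambda(\tau_k)\,\exp\Big(-C_0\int\lambda R\,d\tau\Big)\,d\nu_n\le1,\tag{13}$$

where the inner integral runs over the whole history. This is the usual normalization of a point process with a given intensity. To check it, drop the part of the exponent with $\tau>\tau_n$. The integral over the parameters of the last particle is then at most

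$$\int_{\tau_{n-1}}^1C_0\lambda R\,\exp\Big(-C_0\int_{\tau_{n-1}}^\tau\lambda R\Big)d\tau\le1 .$$

Repeat for the preceding particles.

A first use of (13) gives a bound of the type found in [11]. By (a), $R\le N+\sqrt{NE}\le2(N+E)$. Taking $\lambda=1/(8C_0)$, we get $\int e^{-(N+E)/4}d\nu_n\le(8C_0)^n$. Since $\prod m(\zeta_i^0)\le e^{-E}$, equation (11) gives

$$|T_{s,n}|(t)[m,\dots,m]\le\Gamma^{s+n}\prod_{i=1}^se^{-|\zeta_i|^2/2}\tag{14}$$

for $\Gamma=CA$ with $C$ large enough. This bound has lost part of the weight. The loss comes from fast roots, and we now remove it for $s=1$.

**The gain from the weight.** Fix the root $\zeta=(u,v)$ and put $V=|u|$. Its history starts at $\tau=0$, and $N=n+1\ge2$. Let $H_i=|\zeta_i^0|^2$, and let $*$ be an index for which $H_i$ is largest. Define

$$X=\sum_{i\ne*}H_i,\qquad\Sigma=\sum_iH_i\big[\varphi(H_i)-\varphi(E)\big],\qquad B=N+W+Y+\Sigma .\tag{15}$$

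Every term of $\Sigma$ is nonnegative, and $\Sigma=\sum\psi(H_i)-\psi(E)\le X$. By (11),

$$\prod_i m(\zeta_i^0)\le m(\zeta)\,e^{-W-Y-\Sigma}\le m(\zeta)\,e^{-W/2}\,e^{N/2}\,e^{-B/2}.$$

Hence (8) will follow from

$$\int e^{-B/2}\,d\nu_n\le C^n .\tag{16}$$

We sort the histories by the power of two $D\ge4$ for which

$$D/2<2N+W+Y+X\le D .$$

In particular $B\le D$.

For $i\ne*$ we have $E\ge2H_i$. Also $\varphi(H)-\varphi(2H)\ge c\,\varphi(H)^2$ for $H\ge1$. It follows that $\sum_{i\ne*}H_i\varphi(H_i)^2\le CB$. Since $\sqrt H\le1+CH\varphi(H)^2$ and $D\le4B+2X$, we obtain

$$\sum_{i\ne*}\sqrt{H_i}\le CB,\qquad\frac D{\log^2D}\le CB .\tag{17}$$

If $V^2>D^{3/2}$, then $E>D^{3/2}$, and so $\Sigma\ge X[\varphi(D)-\varphi(D^{3/2})]\ge cX/\log D$. In that case we have the stronger bound

$$\frac D{\log D}\le CB .\tag{18}$$

Now apply (10) to all particles on $[0,1]$. At $\tau=0$ the sum of the $|u_i|$ is at most $V+N+W$. At $\tau=1$ we have $|u_*|\le(V^2+W+Y)^{1/2}\le V+B$, and the other terms are bounded by (17). The right side of (10) is thus at most $2V+CB$. By the Cauchy–Schwarz inequality, on any interval of length $\ell$,

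$$\int R\,d\tau\le N\ell+\sqrt{N\ell\,(2V+CB)} .\tag{19}$$

**Slow root: $V^2\le D^{3/2}$.** Here $V\le CB$ by (17), so (19) gives $\int_0^1R\,d\tau\le CB$. Apply (13) with $\lambda$ equal to a small absolute constant $\kappa$. The integral of $e^{-B/4}$ over the histories with this $D$ is then at most $\kappa^{-n}$.

**Fast root: $V^2>D^{3/2}$.** We first show that particle $*$ can collide only during a short interval after the first addition.

At that addition $|q_1(\tau_1)|\le\sqrt2|\eta_1|+1$. The sum in (b) therefore starts from a value at most $(\sqrt2|\eta_1|+1)^2+2W\le6D$. Hence the label $(u_*,v_*)$ of particle $*$ at $\tau=1$ satisfies

$$|v_*+\tau_1u_*|\le\sqrt{6D},\qquad|u_*|^2\ge V^2-X\ge V^2/2 .$$

Let $\tau'$ be the time of its last collision, if there is one. Then $|q_*(\tau')|\ge\frac12V(\tau'-\tau_1)-\sqrt{6D}$.

After $\tau'$ the other particles form a closed group. By (a) they satisfy $\sum_{i\ne*}|\zeta_i|^2\le X\le D$, so each has $|q_i(\tau')|\le\sqrt{2D}$. One of them is within distance $1$ of $q_*(\tau')$. It follows that

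$$\tau'<\tau_1+\delta,\qquad\delta=10\sqrt D/V .$$

Call $(\tau_1,\tau_1+\delta]\cap[0,1]$ the window, and let $n_1$ be the number of particles added in it. We estimate $\int R\,d\tau$ on three intervals.

Before the window only the root is present. A freely moving particle contributes at most $1+\int_{\mathbb R}(1+y^2)^{-3/2}dy=3$.

In the window we use (19), with $N\le B\le D$ and $\delta\le10D^{-1/4}$. This gives

$$\int_{\mathrm{window}}R\,d\tau\le CD^{7/8}.\tag{20}$$

After the window, particle $*$ is free and contributes at most $3$. Apply (10) to the remaining particles. At time $\tau_1+\delta$ at most $n_1+2$ of them are present, and their $|u_i|$ sum to at most $\sqrt{(n_1+2)D}$. Those not yet added contribute at most $N+W$. The terms at $\tau=1$ are bounded by (17). Using $1+|u|\le2+|u|^2$, then $\sqrt{n_1D}\le n_1\log D+D/\log D$, and finally (18), we get

$$\int_{\mathrm{after}}R\,d\tau\le CB+\sqrt{n_1D}\le C'B+n_1\log D .\tag{21}$$

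The last term is paid for by the shortness of the window. For the given $V$ and $D$, choose $\lambda=\kappa D^{1/16}$ in the window and $\lambda=\kappa$ elsewhere. This function depends only on the past of the history. Since $D^{15/16}\le CB$ by (17), the three estimates give, with an absolute $C_1$,

$$\int_0^1\lambda R\,d\tau\le\kappa\,(C_1B+n_1\log D),\qquad\prod_k\lambda(\tau_k)=\kappa^nD^{n_1/16}.$$

Take $\kappa$ so small that $C_0C_1\kappa\le1/4$ and $C_0\kappa\le1/16$. On the histories with this $D$, the integrand of (13) is then at least $\kappa^ne^{-B/4}$. Again the integral of $e^{-B/4}$ over these histories is at most $\kappa^{-n}$.

Combining the two cases with (17), we obtain

$$\int e^{-B/2}\,d\nu_n\le\kappa^{-n}\sum_{D=4,8,16,\dots}e^{-cD/\log^2D}\le C^n .$$

This proves (16), and hence (8), which is the main result of this section. The constant $\Gamma$ is independent of $\varepsilon$, and no recollision has been neglected. We fix $\Gamma=CA$ so that both (8) and (14) hold.

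## 4. Homogeneous time-local master equation retaining initial correlations

By (8), $T_k(t)$ is a $(k+1)$-linear map of the space (7) into itself, of norm at most $\Gamma^k$ for every $t$. We can therefore invert the series (5) for $s=1$. Define $P_0(t)[h]=h$ and, for $n\ge1$,

$$P_n(t)[h]=-\sum_{k=1}^n\ \sum_{n_0+\dots+n_k=n-k}T_k(t)\big[P_{n_0}(t)[h],\dots,P_{n_k}(t)[h]\big].\tag{22}$$

With the arguments $t$ and $h$ suppressed, put

$$I_n=\sum_{k=1}^n\ \sum_{n_0+\dots+n_k=n-k}K_k\big[P_{n_0},\dots,P_{n_k}\big],\qquad G_{s,n}=\sum_{k=0}^n\ \sum_{n_1+\dots+n_{s+k}=n-k}T_{s,k}\big[P_{n_1},\dots,P_{n_{s+k}}\big].\tag{23}$$

These are explicit polynomials in $h$. The degree of $P_n$ and $I_n$ is $n+1$, and that of $G_{s,n}$ is $s+n$.

When fully expanded, $P_n$ is a sum of $p_n$ multilinear terms, each of norm at most $\Gamma^n$. By (22), the generating function $p(y)=\sum p_ny^{n+1}$ satisfies $p=y+p^2/(1-p)$. Thus

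$$p(y)=\tfrac14\Big(1+y-\sqrt{1-6y+y^2}\Big),\qquad p(1/6)=1/4 .$$

This series converges at $y=1/6$, and it follows that $p_n\le6^n$.

The expansion of $I_n$ has the same number of terms. If the arguments have norm at most one, a term with outer operator $K_k$ is bounded by $\Gamma^{n-k}|K_k|(t)[m,\dots,m]$. So for any Borel functions $h(t),\tilde h(t)$ with norms at most $r$ at all times, (8) gives

$$\begin{aligned}\int_{t_0}^\infty\big|I_n(t)[h(t)]\big|\,dt&\le(6\Gamma r)^n\,r\,m,\\ \int_{t_0}^\infty\big|I_n(t)[h(t)]-I_n(t)[\tilde h(t)]\big|\,dt&\le(n+1)(6\Gamma r)^n\,m\,\sup_t\|h(t)-\tilde h(t)\|.\end{aligned}\tag{24}$$

Now assume that

$$\theta:=12\,\alpha\,\Gamma\,\|f_0\|\le\tfrac16 ,\tag{25}$$

and put $r=2\|f_0\|$, so that $6\alpha\Gamma r=\theta$. By (5) and (8), $\|f(t)\|\le\|f_0\|/(1-\theta/12)\le r$.

The series $\sum\alpha^nP_n(t)[f(t)]$ therefore converges absolutely, with norm at most $r/(1-\theta)$. By (22) its sum solves

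$$h=f(t)-\sum_{k\ge1}\alpha^kT_k(t)[h,\dots,h].$$

By (5), $f_0$ solves the same equation. Both solutions lie in the ball $\alpha\Gamma\|h\|\le1/30$. On this ball the right side has Lipschitz constant at most $\sum_{k\ge1}(k+1)30^{-k}<1$. The two solutions thus coincide:

$$f_0=\sum_{n\ge0}\alpha^nP_n(t)[f(t)]\qquad\text{for every }t\ge t_0 .\tag{26}$$

Substitute (26) into (6) and (5), and collect powers of $\alpha$. Absolute convergence justifies the rearrangement, and we obtain

$$\boxed{\ \partial_tf(t)=\sum_{n\ge1}\alpha^nI_n(t)\big[f(t)\big]\ }\tag{27}$$

$$f_s(t)=\sum_{n\ge0}\alpha^nG_{s,n}(t)\big[f(t)\big].\tag{28}$$

For (28), the bound (14) gives the majorant $(\Gamma r)^s(p(y)/y)^s/(1-p(y))$ with $y=\alpha\Gamma r$. We bound its coefficients by evaluating it at $y=1/6$. Together with (24), this yields

$$\begin{aligned}\alpha^n\int_{t_0}^\infty\big|I_n(t)[f(t)]\big|\,dt&\le2\|f_0\|\,\theta^n\,m,\\ \alpha^n\big|G_{s,n}(t)[f(t)]\big|&\le\tfrac43\big(3\Gamma\|f_0\|\big)^s\,\theta^n\prod_{i=1}^se^{-|\zeta_i|^2/2}.\end{aligned}\tag{29}$$

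It remains to show that (27) determines $f$. For $1\le k\le\infty$, consider the map

$$h\mapsto f_0+\sum_{n=1}^k\alpha^n\int_{t_0}^tI_n(t')[h(t')]\,dt'$$

on the ball $\sup_t\|h(t)\|\le r$. By (24), its values have norm at most $r/2+r\theta/(1-\theta)<r$. Its Lipschitz constant is at most $\sum_{n\ge1}(n+1)\theta^n\le11/25$. It therefore has a unique fixed point $f^{(k)}$, and $f^{(\infty)}=f$. Comparing the equations for $f$ and $f^{(k)}$, we find

$$\sup_{t\ge t_0}\big\|f(t)-f^{(k)}(t)\big\|\le\frac{25}{14}\,\frac{r\,\theta^{k+1}}{1-\theta}\le5\,\theta^{k+1}\|f_0\| .\tag{30}$$

We have proved the central result of the paper.

*There is an absolute constant $c_0>0$ with the following property. Let $0<\varepsilon\le1$, and let the initial state satisfy (3) and $\mu\varepsilon^2A\|f_0\|\le c_0$. Then, for all $t\ge t_0$:*

1. *The one-particle distribution function obeys the closed time-local equation (27). It is the only solution with initial value $f_0$ and norm at most $2\|f_0\|$.*
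2. *Every $f_s(t)$ is the functional (28) of $f(t)$ at the same time.*
3. *Both series converge geometrically, with the bounds (29).*
4. *The equation truncated at any order $k$ has a unique solution in the same ball, and that solution obeys (30).*

The coefficients of (27) depend on the initial state only through the factors $g_s$. One equation thus governs an infinite-dimensional family of states. For example, retaining each particle independently with a probability that depends on its initial label changes $f_0$ but leaves every $g_s$ unchanged.

## 5. Evolution equation with initial correlations in low orders and for an extended gas

Two isolated spheres collide at most once, so the first term of (27) is explicit. In the original variables,

$$I_1[F](x,v)=\int dw\,d\omega\,[\omega\cdot(w-v)]_+\Big\{(g_2FF)(x,v';x+\varepsilon\omega,w')-(g_2FF)(x,v;x-\varepsilon\omega,w)\Big\}.\tag{31}$$

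Here $v',w'$ are the precollisional velocities, and $g_2$ is carried from $t_0$ to $t$ by free flight.

This is the Boltzmann–Enskog integral modified by the initial pair correlation. It is the hard-sphere, time-local counterpart of the first-order equation of [1], where the same ratio $F_2(t_0)/F_1(t_0)F_1(t_0)$ is propagated by the two-particle dynamics. By (30), the solution of the first-order equation differs from the true distribution by at most $5\theta^2\|f_0\|\,m$ at all times.

The next coefficient is

$$I_2[h]=K_2[h,h,h]-K_1\big[T_1[h,h],h\big]-K_1\big[h,T_1[h,h]\big].\tag{32}$$

It is a finite-time three-particle collision integral of the Green–Cohen type, with $g_2$ and $g_3$ included.

**The Boltzmann limit.** Let $\varepsilon\to0$ with $\alpha$ and $A$ fixed. Suppose that each $g_s$ tends to a constant $c_s$, locally uniformly on configurations with distinct positions. Let $K_n^B$ and $T_n^B$ be the operators of the Boltzmann iteration series, obtained by setting $\varepsilon=0$ and $g_s=1$ and omitting recollisions.

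We use the standard geometric fact from Lanford's proof [10, 14]. For a given root and first addition time, and for almost all remaining parameters, the limiting point particles meet only at additions. The nearby histories with small $\varepsilon$ then have no recollisions.

Say that $h^\varepsilon\to h$ if the norms are bounded and $h^\varepsilon(\zeta^\varepsilon)\to h(\zeta)$ whenever $\zeta^\varepsilon\to\zeta$. For fixed $t>t_0$ and convergent arguments, dominated convergence gives $T_n\to c_{n+1}T_n^B$ in this sense, and $K_n\to c_{n+1}K_n^B$ pointwise. Induction in (22) then allows passage to the limit in each $I_n[h]$ for continuous $h$ of finite norm.

If all $c_s=1$, the limiting series solves the Boltzmann equation. Hence $I_n[h]\to0$ for $n\ge2$, and only the Boltzmann integral survives. For general $c_s$, the identity $K_2^B=K_1^B[T_1^B,\cdot]+K_1^B[\cdot,T_1^B]$ gives

$$I_2[h]\to(c_3-c_2^2)\,K_2^B[h,h,h].\tag{33}$$

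For example, take an equal mixture of two grand canonical states whose activities are $1/2$ and $3/2$ times a common profile. Then $c_2=5/4$, $c_3=7/4$ and $c_3-c_2^2=3/16$. With correlations of macroscopic range, the terms beyond (31) thus persist even in the Boltzmann–Grad limit.

**A gas of arbitrary extent.** We now drop the assumption of spatial decay. Assume instead that $f_0$ is bounded and vanishes for $|v|>1$, and let $\chi$ be the indicator of $|v|\le1$.

In a contributing history with $N=s+n$ particles, the sum of squared velocities is at most $N$. We may therefore insert the factor $e^{N-\sum|w_k|^2}\ge1$ and use $\sum_{j}|w_k-v_j|\le N(1+|w_k|)$. The time integrations give $(t-t_0)^n/n!$, and $N^n/n!\le e^N$. Hence

$$|T_{s,n}|(t)[\chi,\dots,\chi]\le(e^2A)^{s+n}\,\big(C(t-t_0)\big)^n .\tag{34}$$

On an interval $[t_0,t_0+t_*]$, the argument of Sec. 4 now applies with $m$, $T_n$, $K_n$ replaced by $\chi$, $\chi T_n$, $\chi K_n$, and with $\Gamma=CAt_*$. The result holds provided that

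$$\alpha A\,t_*\sup f_0\le c .$$

The function $\chi f(t)$ then obeys a closed equation of the form (27), with the error bounds (30). It determines $f_0$ through (26). Substitution into (5), controlled by (34), expresses every $f_s(t)$ at all velocities as a convergent series in $\chi f(t)$.

The admissible time $t_*$ is a fixed fraction of the mean free time, independent of the volume and of the number of particles. In this version the coefficients contain the cutoff $\chi$, so they differ from those in (23).

## 6. Conclusion

For a rarefied cloud of hard spheres with initial correlations, the BBGKY chain has been reduced exactly to the homogeneous nonlinear equation (27). The equation is local in time and holds at every stage of the evolution. All many-particle distribution functions are recovered from its solution by (28).

Compared with [1], the inversion that removes the source is proved to exist, all orders in the density are included, and each truncation has an error bound uniform in time. Compared with [8], for data with Gaussian bounds the admissible mean number of particles grows from a constant below one to a constant times $\varepsilon^{-2}$, which is the Boltzmann–Grad scale.

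The result for all times needs the smallness condition (25) and uses the dispersion of the cloud. For an extended gas we have obtained only a fraction of the relaxation time, and only for bounded initial velocities. Neither statement conflicts with the long-time divergences of [5]. Smooth potentials and quantum systems, which the formal scheme of [1] also covers, have not been treated.
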